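# Centering without centering? Optimal covariance analysis of uncentered amplitude-encoded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Discarding the leading eigenvector of a quantum covariance matrix has been proposed, on numerical evidence, as a substitute for centering hyperspectral data. We determine the exact worst-case error of this rule and then remove that error. If all pairwise spectral angles are at most $\theta<\pi/2$, the rule recovers the covariance matrix of the normalized data with fidelity at least $\cos^2(\theta/2)$. No function of the quantum covariance matrix has a better guarantee. Using repeated copies of individual uncentered states and their norms, we then simulate the evolution generated by the true centered covariance matrix $C$. For fixed $\theta$, time $T$ and error $\varepsilon$, this takes $O(sT^2/\varepsilon)$ copies on average, where $s$ bounds $\operatorname{tr}C$. The cost is optimal, and it is smaller by a factor of order $s$ than that of standard density matrix exponentiation. We also bound the effect of eigenvector filtering on kernel classifiers.

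## I. Introduction

Quantum principal component analysis (PCA) extracts eigenvectors of a density matrix from copies of it [1]. For amplitude-encoded data, the readily available density matrix is the average of the encoded states. It differs from the covariance matrix by a term due to the mean [2]. In hyperspectral data this term dominates, because the spectra in a scene point in similar directions.

Miroszewski, Nalepa and Wijata [3] found on the Indian Pines dataset that omitting the leading eigenvector restores the classification accuracy of centered PCA. They call this scheme UC-skip and conjecture that it is appropriate whenever the mean of the normalized data is long. We prove a sharp version of their conjecture, in which the spectral angle replaces the length of the mean (Theorem 1). We then give a protocol that has no systematic error and needs asymptotically fewer copies (Theorem 2), and prove a matching lower bound (Theorem 3). All results are analytical.

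## II. Amplitude encoding and the spectral angle

A dataset is a finite weighted set of points $\mathcal N x\in\mathbb R^d$, where $x$ is a unit vector. After a common rescaling, $0<\mathcal N\le1$. Amplitude encoding produces the state $\Pi=xx^{\mathsf T}$. We write $\mathbb E$ for the average over the data, and a prime marks an independent second point. Our only geometric assumption is that all pairs satisfy

$$K:=\langle x,x'\rangle\ \ge\ \kappa:=\cos\theta,\qquad 0<\theta<\pi/2. \tag{1}$$

Data with positive entries satisfy (1) for some $\theta$, also after each band is divided by its standard deviation.

A *draw* selects a random data point, reveals its norm but not its index, and supplies copies of $\Pi$ on request. The cost of a protocol is the expected total number of copies. No preparation circuit is available, so the states cannot be shifted or loaded in superposition.

## III. Quantum and classical covariance matrices

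We compare three matrices:

$$\bar\rho=\mathbb E\,\Pi,\qquad Q=\bar\rho-\mu\mu^{\mathsf T},\qquad C=\operatorname{Cov}(\mathcal Nx),$$

where $\mu=\mathbb Ex$. The quantum covariance matrix $\bar\rho$ is what one obtains by taking one copy per draw and ignoring the norm. The matrix $Q$ is the covariance of the normalized data. Classical PCA uses $C$, and setting all norms to one gives $C=Q$.

Let $\lambda_0\ge\dots\ge\lambda_{d-1}$ be the eigenvalues of $\bar\rho$, with eigenvectors $v_j$, and put $\lambda_d=0$. Let $q_1\ge\dots\ge q_d$ be those of $Q$, with eigenvectors $u_j$. We assume $\sigma^2:=\operatorname{tr}Q>0$. UC-skip uses

$$S=\bar\rho-\lambda_0v_0v_0^{\mathsf T},\qquad \tau=\operatorname{tr}S=1-\lambda_0,\qquad P_k=\sum_{j=1}^k v_jv_j^{\mathsf T}\quad(k<d).$$

The variance that it loses against centered PCA with $k$ components is

$$\mathrm{loss}_k=\sum_{j\le k}q_j-\operatorname{tr}(P_kQ).$$

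We use the fidelity $F(\rho,\rho')=(\operatorname{tr}\sqrt{\rho^{1/2}\rho'\rho^{1/2}})^2$.

## IV. Filtering vs. centering

The spectra interlace, $\lambda_{j-1}\ge q_j\ge\lambda_j$ [2], [4]. Honeine [5] bounded the overlap of $v_0$ with the mean. Kim and You [6] bounded the discrepancy between shifted eigenvalue sums by $q_1$, assuming that $v_0$ is parallel to the mean. This bound can be as large as the total variance. He, Wan and Schweitzer [7] made filtering accurate by first appending a large constant coordinate to the data.

Existing quantum centering methods use coherent access to the data, through a block encoding [8] or a unitary that loads the dataset in superposition [9]. With copies alone, $x$ and $-x$ are indistinguishable, which is the basic obstacle to recovering $\mu$ [2].

Cost is a second concern. Simulating $e^{-iT\bar\rho}$ to error $\varepsilon$ takes $O(T^2/\varepsilon)$ copies, which is optimal for general states [1], [10]. For uncentered hyperspectral data, the informative eigenvalues sum to about $\sigma^2\ll1$, so $T$ must be large.

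This leads to our question: **How accurately, and from how many copies, can centered PCA be performed when only uncentered states are available?**

## V. Eigenproblem for $Q$ and the filtered $\bar\rho$

**Theorem 1.** *Under (1), in every dimension and for every $k<d$,*

$$F\Big(\frac S\tau,\frac Q{\sigma^2}\Big)\ge\cos^2\frac\theta2,\qquad \sum_{j=1}^d|q_j-\lambda_j|\le\sigma^2\sin^2\frac\theta2,\qquad \mathrm{loss}_k\le\sigma^2\sin^2\frac\theta2. \tag{2}$$

*All three constants are sharp. Moreover, no rule that receives $\bar\rho$, even as an explicit matrix, can guarantee a larger fidelity with $Q/\sigma^2$ or a smaller relative loss for $k=1$.*

*Proof.* **Step 1: the discarded coordinate.** Let $c=\langle v_0,x\rangle$, and let $p_i$ be the data weights. The matrix $(\sqrt{p_ip_j}\langle x_i,x_j\rangle)$ has positive entries, largest eigenvalue $\lambda_0$, and corresponding eigenvector $(\sqrt{p_i}\,c_i)$. By the Perron–Frobenius theorem, $\lambda_0$ is simple and we may take $c>0$. For each data point,

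$$\lambda_0c=\mathbb E'[Kc']\ge\kappa\,\mathbb Ec\ge\kappa\,\mathbb Ec^2=\kappa\lambda_0 .$$

Hence $\kappa\le c\le1$. Averaging $(1-c)(c-\kappa)\ge0$, as in the Bhatia–Davis inequality [11], gives $\mathbb Ec\ge(\lambda_0+\kappa)/(1+\kappa)$. Therefore

$$V:=v_0^{\mathsf T}Qv_0=\lambda_0-(\mathbb Ec)^2\le\frac{\tau(\lambda_0-\kappa^2)}{(1+\kappa)^2}. \tag{3}$$

Here $\tau>0$, since otherwise $c\equiv1$ and $Q=0$.

**Step 2: the rest of the mean.** For $\lambda_j>0$, the functions $\langle v_j,x\rangle/\sqrt{\lambda_j}$ are orthonormal with respect to $\mathbb E$. Let $a_j$ be their averages, and put $a_j=0$ if $\lambda_j=0$. Define

$$a=\sum_{j\ge1}a_jv_j,\qquad \alpha=\|a\|^2,\qquad W=\sum_{j\ge1}\lambda_ja_j^2 .$$

Since $v_j^{\mathsf T}Qv_j=\lambda_j(1-a_j^2)$, we have $\sigma^2=V+\tau-W$. Bessel's inequality and (3) give

$$\alpha\le1-a_0^2=\frac V{\lambda_0}\le\frac{\tau}{1+\kappa}. \tag{4}$$

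Put $\beta=\sqrt{1-\alpha}$ and $\eta=W/(\tau(1+\beta))$. From $W\le\lambda_1\alpha$, $\lambda_1\le\min(\tau,1/2)$ and $\alpha\le\tau$, we get

$$0\le\eta\le\min(1-\beta,\ 1/2). \tag{5}$$

**Step 3: fidelity.** We have $S^{1/2}QS^{1/2}=S(I-aa^{\mathsf T})S$ and $(I-aa^{\mathsf T})^{1/2}=I-aa^{\mathsf T}/(1+\beta)$. The trace norm dominates the trace, so

$$\sqrt{F\sigma^2\tau}=\big\|(I-aa^{\mathsf T})^{1/2}S\big\|_1\ge\tau(1-\eta). \tag{6}$$

Let $f=(1+\kappa)/2=\cos^2(\theta/2)$. Using (3) with $\lambda_0=1-\tau$, and then (4) and $f\ge1/2$,

$$\frac{f\sigma^2}{\tau}=f\Big(1+\frac V\tau\Big)-f(1+\beta)\eta\le1-\frac{\tau}{2(1+\kappa)}-f(1+\beta)\eta\le1-\frac\alpha2-\frac{(1+\beta)\eta}2 .$$

The last expression equals

$$(1-\eta)^2-\tfrac12(1-\beta-\eta)(1+\beta-2\eta),$$

which is at most $(1-\eta)^2$ by (5). Together with (6), this proves $F\ge f$.

**Step 4: eigenvalues and variance.** Fidelity does not decrease under the measurement $\{v_0v_0^{\mathsf T},\,I-v_0v_0^{\mathsf T}\}$. Thus $F\le1-V/\sigma^2$, and

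$$V\le\sigma^2\sin^2(\theta/2). \tag{7}$$

Interlacing gives $\sum_j|q_j-\lambda_j|=\sigma^2-\tau=V-W$. It also gives

$$\mathrm{loss}_k=\sum_{j=1}^k(q_j-\lambda_j)+\sum_{j=1}^k\lambda_ja_j^2\le(V-W)+W=V.$$

This proves (2).

**Step 5: optimality.** Take unit vectors $e,e'$ at angle $\theta$, with weights $1-p$ and $p$. Then $Q/\sigma^2=uu^{\mathsf T}$, where $u=(e'-e)/\|e'-e\|$. As $p\to0$, we have $v_0\to e$, $\langle u,v_0\rangle^2\to\sin^2(\theta/2)$ and

$$\frac{\lambda_1}{q_1}=\frac{p(1-p)\sin^2\theta/\lambda_0}{2p(1-p)(1-\cos\theta)}\to\cos^2\frac\theta2 .$$

Since $u\in\operatorname{span}(v_0,v_1)$, all three bounds are attained in the limit.

Now reflect this dataset by $2v_0v_0^{\mathsf T}-I$. This preserves $\bar\rho$ and (1), and replaces $u$ by a vector $\tilde u$ with $|\langle u,\tilde u\rangle|\to\kappa$. Every density matrix $\omega$ satisfies

$$u^{\mathsf T}\omega u+\tilde u^{\mathsf T}\omega\tilde u\le1+|\langle u,\tilde u\rangle|.$$

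A rule returns the same $\omega$ for both datasets, so on one of them its fidelity is at most $f+o(1)$. If $\omega$ is a rank-one projector, this fidelity is the fraction of variance retained. By linearity, the argument also covers randomized rules. ∎

For $q_1>q_2$, the inequality $\mathrm{loss}_1\ge(q_1-q_2)(1-\langle u_1,v_1\rangle^2)$ gives

$$\langle u_1,v_1\rangle^2\ge1-\frac{\sigma^2\sin^2(\theta/2)}{q_1-q_2}.$$

This is the shift of eigenvectors by one place that was observed in [3]. A long mean alone does not imply it. In the two-point example with $\theta$ close to $\pi$, we have $\|\mu\|\to1$, while $\langle u_1,v_1\rangle^2\to\cos^2(\theta/2)$ is close to zero.

## VI. Exact centering from uncentered states

Theorem 1 shows that more copies of $\bar\rho$ cannot remove the error. Repeated copies of the same data point can.

**Theorem 2.** *Suppose that $\kappa$ in (1) and a bound $s\ge\operatorname{tr}C$ are known. For all $T,\varepsilon>0$, the unitary $e^{-iTC}$ can be implemented to diamond-norm error $\varepsilon$ with an expected number of copies at most*

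$$8\,\lceil\kappa^{-2}\rceil\,\lceil2400\,sT^2/\varepsilon\rceil .$$

*The same holds for its controlled version.*

The constants are not optimized. A simpler variant with smaller constants follows the proof.

For a pair of points, put $z=\sqrt{1-K^2}$ and

$$G=\tfrac12(\mathcal Nx-\mathcal N'x')(\mathcal Nx-\mathcal N'x')^{\mathsf T},\qquad A=\tfrac12(\Pi\Pi'+\Pi'\Pi).$$

Then $\mathbb EG=C$, $A=\frac K2(xx'^{\mathsf T}+x'x^{\mathsf T})$ and $\|A\|\le K$. A swap test on $\Pi\otimes\Pi'$ leaves the first register in one of the unnormalized states

$$\omega_\pm=\tfrac14(\Pi+\Pi')\pm\tfrac12A,\qquad \operatorname{tr}\omega_-=z^2/2 .$$

For real $w$, define

$$H_w=\mathcal N\mathcal N'\big[(2+w)\omega_--w\omega_+\big]+\tfrac12(\mathcal N-\mathcal N')(\mathcal N\Pi-\mathcal N'\Pi').$$

Expanding this expression gives

$$H_w=G-\mathcal N\mathcal N'\big(w-(K^{-1}-1)\big)A. \tag{8}$$

Kimmel *et al.* [10] showed how to simulate polynomials in unknown states through signed combinations of states. Here two more things are needed. The coefficient $K^{-1}-1$ is not a polynomial and must be estimated without bias. In addition, the second moment of the signed weights must be of order $s$.

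We use the total-spin measurement, known from overlap estimation [12], [13].

**Lemma 1.** *One measurement on $\Pi^{\otimes n}\otimes\Pi'^{\otimes n}$ yields numbers $Y_l\in[0,2]$ with $\mathbb EY_l=z^{2l}$ for all $1\le l\le n/2$.*

*Proof.* Measure

$$Z=\sum_{i\le n<j}(I-\mathrm{SWAP}_{ij}),$$

which does not depend on the data. The two vectors lie in a two-dimensional subspace, so the input lies in $\mathcal H_n=\mathrm{Sym}^n\mathbb C^2\otimes\mathrm{Sym}^n\mathbb C^2$. Using $I-\mathrm{SWAP}_{ij}=\frac12-2\,\vec s_i\cdot\vec s_j$ for spins $1/2$, we find that $Z=n(n+1)-J(J+1)$ on the subspace of total spin $J\in\{0,\dots,n\}$. The measurement therefore returns $J$.

Let $\Gamma:\mathcal H_n\to\mathcal H_{n-1}$ contract one register from each group with $\sqrt2$ times the singlet. This map commutes with $SU(2)$, so it preserves total spin. Also, $\Gamma^\dagger\Gamma$ is the compression of $I-\mathrm{SWAP}_{1,n+1}$ to $\mathcal H_n$, which equals $Z/n^2$ by symmetry. Hence $l$ successive contractions multiply the squared norm of a spin-$J$ vector by

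$$Y_l=\prod_{r=n-l+1}^{n}\frac{r(r+1)-J(J+1)}{r^2},$$

and keep different spins orthogonal. On the product input, each contraction multiplies the squared norm by $1-K^2$. Thus $\mathbb EY_l=z^{2l}$.

If $J>n-l$, one factor vanishes. Otherwise every factor lies in $(0,(r+1)/r]$, so $Y_l\le(n+1)/(n-l+1)\le2$. ∎

The next lemma applies the randomized debiasing idea of Rhee and Glynn [14]. Put $L=\lceil\kappa^{-2}\rceil$.

**Lemma 2.** *For a fixed pair of points, $6L$ copies on average suffice to produce a number $w$ with*

$$\mathbb Ew=K^{-1}-1,\qquad \mathbb Ew^2\le48z^2/K^2 .$$

*Proof.* Let $b_l=4^{-l}\binom{2l}{l}$. Because $K>0$,

$$K^{-1}-1=(1-z^2)^{-1/2}-1=\sum_{l\ge1}b_lz^{2l}.$$

This is where (1) restores the sign lost in the encoding.

Split the positive integers into $I_0=(0,L]$ and $I_j=(2^{j-1}L,2^jL]$ for $j\ge1$. Choose $j\ge0$ with probability $\pi_j=\frac34\,4^{-j}$. Apply Lemma 1 with $n=2^{j+1}L$ and return

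$$w=\pi_j^{-1}\sum_{l\in I_j}b_lY_l .$$

All terms are nonnegative, so summing expectations gives the stated mean. The expected cost is $\sum_j\pi_j2^{j+2}L=6L$.

We have $\mathbb EY_l^2\le2z^{2l}$, and $2^j\le1+2lK^2$ for $l\in I_j$. Minkowski's inequality gives

$$\mathbb Ew^2\le\frac83\sum_j\Big(2^j\sum_{l\in I_j}b_lz^l\Big)^2\le\frac83\Big(\sum_{l\ge1}(1+2lK^2)b_lz^l\Big)^2 .$$

The last sum equals

$$(1-z)^{-1/2}-1+K^2z(1-z)^{-3/2}\ \le\ \frac{z(2+z)}{\sqrt{1-z}}\ \le\ \frac{3\sqrt2\,z}{K},$$

where we used $1-\sqrt{1-z}\le z$ and $K^2=(1-z)(1+z)$. ∎

**Protocol.** Put $R=\lceil2400\,sT^2/\varepsilon\rceil$ and $\delta=T/R$. Perform $R$ independent rounds. In each round, draw two points and compute $w$ by Lemma 2. Keeping this pair and this $w$, repeat the following $L$ times with fresh copies.

1. Prepare a state $\omega$ and a weight $h$ according to Table I.
2. Apply $\exp(-i\frac\delta Lh\,\mathrm{SWAP})$ to the target register and $\omega$, then discard the register that held $\omega$.

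**Table I.** One step of the protocol.

| Probability | State $\omega$ | Weight $h$ |
|---|---|---|
| $1/2$ | first register after a swap test on $\Pi\otimes\Pi'$ | $-2\mathcal N\mathcal N'w$ for outcome $+$, and $2\mathcal N\mathcal N'(2+w)$ for outcome $-$ |
| $1/4$ | $\Pi$ | $2\mathcal N(\mathcal N-\mathcal N')$ |
| $1/4$ | $\Pi'$ | $-2\mathcal N'(\mathcal N-\mathcal N')$ |

*Proof of Theorem 2.* A round uses at most $8L$ copies on average.

**Moments.** Let

$$\Delta=\operatorname{tr}G=\|G\|=\mathcal N\mathcal N'(1-K)+\tfrac12(\mathcal N-\mathcal N')^2 .$$

Then $\Delta\le1$ and $\mathbb E\Delta\le s$. Since $z^2\le2(1-K)$, we also have

$$(\mathcal N\mathcal N'z)^2+(\mathcal N-\mathcal N')^2\le2\Delta .$$

Write $\mathbb E_1$ for the average over one step, with the pair and $w$ fixed. Table I gives $\mathbb E_1[h\omega]=H_w$. Using $(2+w)^2\le8+2w^2$, it also gives

$$\mathbb E_1h^2\le(\mathcal N\mathcal N')^2(4w^2+8z^2)+2(\mathcal N-\mathcal N')^2 .$$

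Average over $w$ using Lemma 2 and $K^{-2}\le L$, and then over the pair. Doing the same with (8), we obtain

$$\mathbb Eh^2\le400Ls,\qquad \mathbb EH_w=C,\qquad \mathbb E\|H_w\|^2\le\mathbb E\big[2\Delta^2+96(\mathcal N\mathcal N'z)^2\big]\le194s. \tag{9}$$

In the last bound, $\|A\|^2\le K^2$ cancels the factor $K^{-2}$ from Lemma 2.

**Error.** We use the second-order estimate standard in [1], [10], [15]. Let $\mathcal U_H(t)$ be conjugation by $e^{-itH}$. Taylor's formula with integral remainder gives

$$\big\|\mathcal U_H(t)-\mathrm{id}+it[H,\cdot\,]\big\|_\diamond\le2t^2\|H\|^2. \tag{10}$$

Fix the pair and $w$, and put $t=\delta/L$. The partial trace of $[\mathrm{SWAP},\xi\otimes\omega]$ over the second register is $[\omega,\xi]$. Hence one averaged step has the same first-order term as $\mathcal U_{H_w}(t)$. By (10) and $\|H_w\|^2\le\mathbb E_1h^2$, the two channels differ by at most $4t^2\mathbb E_1h^2$.

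The $L$ steps are conditionally independent. Their composition is therefore within $4\delta^2\mathbb E_1h^2/L$ of $\mathcal U_{H_w}(\delta)$.

Since $\mathbb EH_w=C$, a second use of (10) gives

$$\|\mathbb E\,\mathcal U_{H_w}(\delta)-\mathcal U_C(\delta)\|_\diamond\le4\delta^2\,\mathbb E\|H_w\|^2 .$$

By (9), one round has error at most $4(400+194)s\delta^2\le2400\,s\delta^2$. The total error is at most $2400\,sT^2/R\le\varepsilon$.

For the controlled version, replace $\mathrm{SWAP}$ in step 2 by $|1\rangle\langle1|\otimes\mathrm{SWAP}$. All estimates are unchanged. ∎

**A variant for narrow angles.** For unit norms and $\theta\le\pi/6$, swap tests can replace Lemma 1. Let $p_-=z^2/2\le1/8$. Repeat the test until the first outcome $+$. If $\nu$ outcomes $-$ came before it, put $w=\sum_{l=1}^{\nu}2^lb_l$. Since $\Pr(\nu\ge l)=p_-^l$, we have $\mathbb Ew=K^{-1}-1$. Minkowski's inequality and convexity give

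$$(\mathbb Ew^2)^{1/2}\le(1-2\sqrt{p_-})^{-1/2}-1\le2.4\sqrt{p_-}.$$

Use a single step of length $\delta$ per round, always with a fresh swap test, and with weight $-w$ or $2+w$ for outcome $+$ or $-$. For a fixed pair,

$$\mathbb Eh^2=\mathbb Ew^2+4p_-/K\le11p_-\le11(1-K).$$

By (10), $\lceil44\,sT^2/\varepsilon\rceil$ rounds suffice. Each uses $2+2/(1-p_-)<4.3$ copies on average.

We now show that the cost in Theorem 2 cannot be improved. The reduction to state discrimination follows [10]. The hard instances are chosen to capture the dependence on $s$ and $\kappa$.

**Theorem 3.** *Suppose a protocol implements $e^{-iTC}$ to diamond-norm error $\varepsilon\le1/14$ for every unit-norm dataset satisfying (1) and $\operatorname{tr}C\le s$. Let $\bar n$ bound its expected number of copies.*

*(a) If $s\le1-\kappa$ and $sT\ge1$, then $\bar n\ge sT^2/(2048\pi^2\varepsilon)$.*

*(b) If $s=1/2$ and $T=\pi$, then $\bar n=\Omega(\kappa^{-2})$ as $\kappa\to0$.*

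*Both bounds hold for $d=2$, even if the protocol may choose which data point to copy.*

The conditions in (a) are mild. For unit norms, $\operatorname{tr}C\le1-\kappa$ always holds, and resolving eigenvalues of $C$ by phase estimation takes time at least of order $1/s$.

*Proof.* (a) The equally weighted points $(\cos\phi,\pm\sin\phi)$ have $C=\operatorname{diag}(0,\sin^2\phi)$. Put $m=\lfloor1/(2\varepsilon)\rfloor$, so that $m\ge\max(7,1/(4\varepsilon))$. Choose $0\le\phi'<\phi\le\pi/4$ with

$$\sin^2\phi=\frac s2,\qquad \sin^2\phi'=\frac s2-\frac\pi{mT}.$$

This is possible because $msT\ge7>2\pi$. Both datasets satisfy (1), since their overlaps are at least $1-s$.

Evolution for time $mT$ sends $(1,1)/\sqrt2$ to orthogonal states for the two datasets. Hence $m$ runs of the protocol identify the dataset with error probability at most $m\varepsilon/2\le1/4$. Abort if more than $n_0=\lfloor8m\bar n\rfloor$ copies are requested. By Markov's inequality, the error probability remains at most $3/8$.

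This test can be run from $n_0$ copies of each of the two points. The two possible supplies are pure states with overlap $\cos^{2n_0}(\phi-\phi')$, and their trace distance must be at least $1/4$. Thus

$$\frac1{16}\le1-\cos^{4n_0}(\phi-\phi')\le2n_0\sin^2(\phi-\phi').$$

Moreover, $\sin(\phi-\phi')\sin(\phi+\phi')=\pi/(mT)$ and $\sin^2(\phi+\phi')\ge s/2$. So $\sin^2(\phi-\phi')\le2\pi^2/(sm^2T^2)$. This gives $\bar n\ge msT^2/(512\pi^2)$, which proves (a).

(b) Consider the two equally weighted datasets $\{(1,0),(\kappa,\pm\sqrt{1-\kappa^2})\}$, one for each sign. Both have $\operatorname{tr}C=(1-\kappa)/2$. As $\kappa\to0$, the states $e^{-i\pi C}(1,0)$ tend, up to phase, to the orthogonal states $(1,\pm i)/\sqrt2$. For small $\kappa$, one run therefore identifies the dataset with error probability at most $1/4$.

The two versions of the second point have absolute overlap $1-2\kappa^2$. The same argument with $n_0=\lfloor8\bar n\rfloor$ gives

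$$\tfrac1{16}\le1-(1-2\kappa^2)^{2n_0}\le32\kappa^2\bar n. \qquad ∎$$

The number of copies that our protocol takes from a single draw has bounded mean but no fixed maximum. This is unavoidable if the error is to be arbitrarily small.

To see why, fix $r$ and consider unit-norm points $x=(\cos\phi,\sin\phi)$ with $0\le\phi\le\theta$. The entries of $\Pi^{\otimes r}$ are trigonometric polynomials with even frequencies. Their span contains $1$ but not $\cos\phi$. Some finitely supported signed measure therefore annihilates this span but not $\cos\phi$. Its normalized positive and negative parts are two datasets with equal $\mathbb E\,\Pi^{\otimes r}$ and different $Q$. A protocol limited to $r$ copies per draw cannot distinguish them.

## VII. Consequences for classification

Phase estimation with Theorem 2 acts on $C$ itself. It targets the same principal components as the classical pipeline, including the variation in brightness that normalization removes, and there is no spurious eigenvector to discard. Resolving eigenvalues to a fixed fraction of $s$ takes $T=\Theta(1/s)$. For fixed $\theta$ and $\varepsilon$, this costs $O(1/s)$ copies, compared with $O(1/s^2)$ for standard exponentiation of $\bar\rho$.

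For the schemes based on $\bar\rho$, Theorem 1 gives a guarantee for the support vector machine (SVM) used in [3]. Attach arbitrary labels $y=\pm1$ to the data. Let $\mathcal H$ be the reproducing kernel Hilbert space of $\exp(-\|\xi-\xi'\|^2/(2B^2\sigma^2))$ on $\mathbb R^d$, so that $B$ is the bandwidth in units of $\sigma$. For an orthogonal projector $P$ and $\Lambda>0$, put

$$\mathcal R(P)=\inf_{g\in\mathcal H,\ g_0\in\mathbb R}\Big\{\mathbb E\big(1-y[g(P(x-\mu))+g_0]\big)_++\Lambda\|g\|^2\Big\}.$$

The kernel depends only on distances, so $\mathcal R(P)$ is also the optimal SVM objective for the uncentered features $Px$. Let $P_k^Q$ project onto $u_1,\dots,u_k$.

**Corollary.** *Under (1), for every labeling,*

$$|\mathcal R(P_k)-\mathcal R(P_k^Q)|\le\frac{\sin(\theta/2)}{B\sqrt\Lambda}\sqrt{\frac{q_k+q_{k+1}}{q_k-q_{k+1}}}\qquad\text{if }q_k>q_{k+1}, \tag{11}$$

$$|\mathcal R(P_k+v_0v_0^{\mathsf T})-\mathcal R(P_k)|\le\frac{\sin^2(\theta/2)}{4B^2\Lambda}. \tag{12}$$

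*Proof.* The zero function has objective one, so we may restrict to $\|g\|\le\Lambda^{-1/2}$. Such a $g$ is Lipschitz with constant $1/(B\sigma\sqrt\Lambda)$. The left side of (11) is therefore at most

$$\frac{\big(\operatorname{tr}[Q(P_k-P_k^Q)^2]\big)^{1/2}}{B\sigma\sqrt\Lambda}.$$

Put $t_j=\|P_ku_j\|^2$, $D_1=\sum_{j\le k}q_j(1-t_j)$ and $D_2=\sum_{j>k}q_jt_j$. The trace above equals $D_1+D_2$, while $\mathrm{loss}_k=D_1-D_2$. Since $\sum_{j\le k}(1-t_j)=\sum_{j>k}t_j$, we have $q_kD_2\le q_{k+1}D_1$. Hence

$$D_1+D_2\le\frac{q_k+q_{k+1}}{q_k-q_{k+1}}\,\mathrm{loss}_k,$$

and (11) follows from (2).

For (12), use the SVM dual. With $\mathcal K_P$ denoting the kernel on the projected data,

$$\mathcal R(P)=\max_{0\le\zeta\le1,\ \mathbb E\zeta y=0}\Big\{\mathbb E\zeta-\frac1{4\Lambda}\mathbb E\big[\zeta\zeta'yy'\mathcal K_P(x,x')\big]\Big\}.$$

Adding the coordinate $c=\langle v_0,x\rangle$ changes the kernel by at most $(c-c')^2/(2B^2\sigma^2)$. The average of this quantity is $V/(B^2\sigma^2)$, and (7) completes the proof. ∎

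Inequality (11) proves a form of the equivalence between UC-skip and centered PCA, for normalized data and small angles. Inequality (12) shows that, at a fixed bandwidth and regularization, keeping $v_0$ as an extra feature also has a vanishing effect as $\theta\to0$. This suggests that the poor unfiltered accuracy in [3] may depend on how the bandwidth was chosen, which we have not tested. Both bounds concern the SVM objective rather than test accuracy.

## VIII. Conclusions

For uncentered states with spectral angles at most $\theta<\pi/2$, the best method depends on the available access:

a) If only $\bar\rho$ is available, discarding its leading eigenvector is minimax optimal in fidelity. The worst-case value is exactly $\cos^2(\theta/2)$.

b) If a drawn state can be supplied repeatedly, the evolution generated by the centered covariance matrix can be simulated to any accuracy. For fixed $\theta$, the optimal cost is $\Theta(sT^2/\varepsilon)$ copies, independent of the dimension and the size of the dataset.

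The exponent of $\kappa^{-2}$ cannot be lowered, but we do not know whether the product $sT^2/(\kappa^2\varepsilon)$ is optimal when all four parameters vary together. The lower bounds concern access through copies. They do not apply when the raw data can be re-encoded or loaded coherently.
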